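\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Par}{\mathcal P}
\newcommand{\En}{\mathcal E}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\centering\large\bfseries The period map and closed elastic curves\\
in the three-sphere and in hyperbolic three-space\par}
\bigskip

\begin{quote}\small
\noindent\textbf{Abstract.}
We classify the closed nonplanar elastic curves of every length in $S^3$ and $H^3$, and hence in spheres and hyperbolic spaces of all dimensions. The Euclidean case is a theorem of Langer and Singer from 1984. In $S^3$, we prove that the period of the curvature and the two angles of the monodromy define a real-analytic diffeomorphism onto an explicit semialgebraic domain. The closed elasticae with nonconstant curvature therefore form arcs, indexed by triples of integers and parametrized by length. In $H^3$, we prove the corresponding result on the surface where the monodromy is elliptic. There the closed nonplanar elasticae are embedded $(p,n)$ torus knots with $2p<n$, and each pair $(p,n)$ occurs exactly once at every length below an explicit threshold.
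\end{quote}

\section*{Introduction}

An elastica is a critical point of the bending energy $\int\kappa^2ds$ among curves of given length. In a space form, its curvature is an elliptic function and the curve can be recovered by quadratures. Deciding which elasticae close up is a global problem, which the quadratures alone do not solve.

Closed elasticae in the two-dimensional space forms are well understood through the work of Langer and Singer~\cite{LS1} and of Bryant and Griffiths~\cite{BG}; see also~\cite{He,MS}. In $\R^3$, Langer and Singer~\cite{LS2} proved that the closed nonplanar elasticae are $(p,n)$ torus knots with $2p<n$, one for each coprime pair up to similarity (see~\cite{Mi} for a survey). Closed Kirchhoff rods in $\R^3$ were studied in~\cite{IS}, and closed nonplanar $p$-elasticae were recently constructed in~\cite{Gr}.

Less is known in $S^3$ and $H^3$. Elastic helices appear in~\cite{LS3}. Kawakubo integrated the more general rod equations and constructed closed rods in $S^3$~\cite{Ka1,Ka2}. Arroyo, Garay and Menc\'ia obtained closing conditions in $S^3$ and studied closed free elasticae, for which the length is unconstrained~\cite{AGM,Ga}. To our knowledge, the classification has remained open in both spaces. Since there are no similarities, one has to solve two transcendental closing conditions in three essential parameters.

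In this paper we give that classification. Closed curves are traversed once and are considered up to isometry. For nonzero integers $n,j,k$, put
\[
\ell_n(j,k)=2\pi x,\qquad\text{where } x>0,\quad x^4+(n^2-j^2-k^2)x^2-3j^2k^2=0 .
\]
Apart from helices, the closed nonplanar elasticae of length $\ell$ in $S^3$ correspond bijectively to the integer triples $(n,p,q)$ such that $\gcd(n,p,q)=1$, $0<2p<n$, $p+q>0$, and
\[
\ell_-<\ell<\ell_n(p,n+q),\qquad
\ell_-=\begin{cases}2\pi q,&q\ge0,\\ \ell_n(n-p,q),&q<0\end{cases}
\]
(Theorem~\ref{thm:S3}). In $H^3$, the closed nonplanar elasticae of length $\ell$ correspond bijectively to the coprime pairs $(p,n)$ such that $0<2p<n$ and $\ell<nL_*(2\pi p/n)$. Here $L_*$ is an increasing function given by elliptic integrals (Theorem~\ref{thm:H3}). These curves are embedded torus knots (Proposition~\ref{prop:knots}).

Our strategy comes from Musso's classification of the closed spacelike extremals of conformal arclength in the Einstein universe~\cite{Mu}, which has a precursor in~\cite{MN}. One diagonalizes the monodromy by means of the conserved momentum, and restricts the parameters by requiring its eigenvalues to have modulus one. One then shows, from its Jacobian and its boundary values, that the period map is a global diffeomorphism.

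To carry this out for elasticae, we let the Lagrange multiplier vary and include the period of the curvature among the components of the period map. We also let the momentum depend on a spectral parameter, as is customary for finite-gap curves~\cite{KK}. The identity at the branch points in Lemma~\ref{lem:whitham} is the one underlying the isoperiodic deformations of Grinevich and Schmidt~\cite{GS}; compare~\cite{CI,KSS}. The main new step is Proposition~\ref{prop:jacobian}. It reduces the nondegeneracy of the period map to the fact that the mean of $\kappa^2$ lies between the geometric and arithmetic means of its extreme values.

Section~1 introduces the frames and parameters of elasticae and treats the helices. Section~2 constructs the period map and studies its differential and its boundary values. Section~3 proves the classification theorems. Section~4 determines the knot types in $H^3$ and gives examples in $S^3$.

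We write $K=K(m)$ and $E=E(m)$ for the complete elliptic integrals with parameter $m$, and put $m'=1-m$. Standard facts about these integrals and the Jacobi functions can be found in~\cite[Chapters 19 and 22]{DLMF}.

\section{Geometric preliminaries}

\subsection{Space forms and quaternionic frames}

Let $\mathcal Q$ be the algebra of quaternions with complex coefficients. Its basis is $1,e_1,e_2,e_3$, and the complex unit $i$ is central. Let $\langle\,,\rangle$ be the complex bilinear form for which this basis is orthonormal. For $G=1$ put $w=1$, and for $G=-1$ put $w=i$. Let $V$ be the real span of $1,we_1,we_2,we_3$. The component through $1$ of $\{X\in V:\langle X,X\rangle=1\}$, with the metric $G\langle\,,\rangle$, is $S^3$ if $G=1$ and $H^3$ if $G=-1$.

Given real functions $\kappa,\tau$ of $s$ and a number $z\in\C$, define $F_z(s)\in\mathcal Q$ by
\begin{equation}\label{eq:frame}
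F_z'=\tfrac12F_z\,\omega_z,\qquad F_z(0)=1,\qquad \omega_z=(\tau+z)e_1+\kappa e_3 .
\end{equation}
Then $\langle F_z,F_z\rangle=1$. Put $\mathbf A(s)X=F_w(s)XF_{-w}(s)^{-1}$. The operator $\mathbf A^{-1}\mathbf A'$ is $X\mapsto\frac12[\omega_0,X]+\frac w2(e_1X+Xe_1)$. It sends $1,we_1,we_2,we_3$ to
\[
we_1,\qquad \kappa we_2-G,\qquad \tau we_3-\kappa we_1,\qquad -\tau we_2 .
\]
These are the Frenet equations. Hence $\gamma(s)=\mathbf A(s)1$ is the unit speed curve with curvature $\kappa$, torsion $\tau$ and Frenet frame $\mathbf A(s)(we_j)$, $j=1,2,3$.

Suppose that $\kappa>0$ and that $(\kappa,\tau)$ has least period $L$. Then $\mathbf A(s+L)=\mathbf A(L)\mathbf A(s)$, and $\mathbf A(L)$ is called the \emph{monodromy}. A period of $\gamma$ is also a period of $\kappa$, $\tau$ and the Frenet frame. Thus $\gamma$ is closed exactly when $\mathbf A(L)$ has finite order $n$, and its length is then $nL$.

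\subsection{Elastic curves and their parameters}

\begin{definition}
An \emph{elastica} is a unit speed curve, defined on $\R$, which is critical for $\int(\kappa^2+\lambda)\,ds$ under compactly supported variations, for some $\lambda\in\R$. It is \emph{free} if $\lambda=0$, and \emph{planar} if it lies in a totally geodesic surface. Two elasticae are \emph{equivalent} if they differ by an isometry and a change of parameter $s\mapsto\pm s+s_0$.
\end{definition}

Put $\nu=2G-\lambda$. In a space form of curvature $G$, the Euler--Lagrange equation for the curvature vector $\mathbf k$ is $2(\nabla^\perp_s)^2\mathbf k+(|\mathbf k|^2+\nu)\mathbf k=0$; see~\cite{LS1}. In a parallel normal frame this is a central force problem, so $\mathbf k$ moves in a plane. Consequently, in any dimension, an elastica lies in a totally geodesic subspace of dimension at most three. It is planar precisely when the angular momentum $c$ of $\mathbf k$ vanishes. Otherwise $\kappa>0$, and the equation reads
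\begin{equation}\label{eq:EL}
2\kappa''+\kappa^3+\nu\kappa-2\kappa\tau^2=0,\qquad 2\kappa'\tau+\kappa\tau'=0 .
\end{equation}
Planar elasticae satisfy \eqref{eq:EL} with $\tau=0$ and signed curvature $\kappa$. The system has the first integrals
\[
c=\kappa^2\tau,\qquad \sigma=4\kappa'^2+4\kappa^2\tau^2+\kappa^4+2\nu\kappa^2 ,
\]
and $u=\kappa^2$ satisfies
\[
u'^2=P(u):=-u^3-2\nu u^2+\sigma u-4c^2 .
\]

Suppose that $c\ne0$ and that $\kappa$ is not constant. After a reflection, $c>0$. Since $P(0)<0$ and $P$ is positive somewhere on $(0,\infty)$, we have $P(u)=(a^2-u)(u-b^2)(u+d^2)$ for a unique point of
\[
\Par=\{(a,b,d)\in\R^3:\ a>b>0,\ d>0\}.
\]
Throughout the paper we use the abbreviations
\[
h=\frac{a^2+b^2}2,\quad g=ab,\quad \delta=d^2,\quad A=\sqrt{a^2+\delta},\quad B=\sqrt{b^2+\delta},\quad m=1-\frac{B^2}{A^2}.
\]
Comparing coefficients and translating $s$, we obtain
\begin{equation}\label{eq:param}
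\begin{gathered}
\nu=\delta/2-h,\qquad \sigma=2h\delta-g^2,\qquad c=gd/2,\\
u+\delta=A^2\operatorname{dn}^2(As/2\mid m),\qquad L=4K(m)/A .
\end{gathered}
\end{equation}
Conversely, for each point of $\Par$, the functions $\kappa=\sqrt u$ and $\tau=c/u$ defined by \eqref{eq:param} solve \eqref{eq:EL}. Hence \emph{$\Par$ parametrizes bijectively the equivalence classes of nonplanar elasticae with nonconstant curvature.}

We shall also use the global coordinates $(L,m,\chi)\in(0,\infty)\times(0,1)\times(0,\pi/2)$ on $\Par$, where $b=B\cos\chi$ and $d=B\sin\chi$. The level set $\Par_L$ of $L$ is then an open rectangle.

A bar denotes the mean over a period with respect to $s$. Put
\[
v=\overline u=A^2E/K-\delta,\qquad \lambda_0=\frac{A^2B^2}{v+\delta}-\delta .
\]

\begin{lemma}\label{lem:means}
Let $a>b>0$ and $d\ge0$. Then:
\begin{enumerate}
\item $\overline{(u+\eta)^{-1}}>\bigl((a^2+\eta)(b^2+\eta)\bigr)^{-1/2}$ for every $\eta\ge0$;
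\item $\overline{(u+\delta)^{-1}}=(\lambda_0+\delta)^{-1}$;
\item $g<v<h$ and $\lambda_0<v$.
\end{enumerate}
\end{lemma}

\begin{proof}
One period is parametrized by
\begin{equation}\label{eq:subst}
u=a^2\cos^2t+b^2\sin^2t,\qquad ds=2(u+\delta)^{-1/2}dt,\qquad 0\le t\le\pi .
\end{equation}
The density $ds/dt$ is strictly decreasing in $u$. By Chebyshev's integral inequality, a strictly decreasing function of $u$ has a larger mean with respect to $s$ than with respect to $t$. Applying this to $(u+\eta)^{-1}$ and to $-u$ gives (i) and $v<h$.

The identity $\operatorname{dn}(x)\operatorname{dn}(x+K)=\sqrt{m'}$ shows that $(u(s)+\delta)(u(s+L/2)+\delta)=A^2B^2$, which gives (ii). The Cauchy--Schwarz inequality now yields $\lambda_0<v$, that is, $(v+\delta)^2>A^2B^2$. Since $A^2B^2=g^2+2h\delta+\delta^2\ge(g+\delta)^2$, we get $v>g$.
\end{proof}

\subsection{Closed elasticae with constant curvature}

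\begin{proposition}\label{prop:helices}
No nonplanar elastica with constant curvature in $H^3$ is closed. In $S^3\subset\C^2$, the closed ones are the helices $t\mapsto(e^{ijt}\cos r,\,e^{ikt}\sin r)$, where $0<j<k$ are coprime and $0<r<\pi/2$. For given $(j,k)$, each length in $(2\pi j,2\pi k)$ occurs once.
\end{proposition}

\begin{proof}
If $\kappa$ is constant, so is $\tau$. Any constants $\kappa>0$ and $\tau\neq0$ solve \eqref{eq:EL} with $\nu=2\tau^2-\kappa^2$. The Frenet matrix has characteristic polynomial $x^4+(\kappa^2+\tau^2+G)x^2+G\tau^2$. For $G=-1$ this has a positive root, so the frame is not periodic. For $G=1$ it has four distinct imaginary roots. The curve is then an orbit of a one-parameter rotation group with two distinct nonzero frequencies, and it closes when their ratio is rational. Its length is $2\pi(j^2\cos^2r+k^2\sin^2r)^{1/2}$.
\end{proof}

\section{The momentum and the period map}

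\subsection{The Lax equation and the variation of the monodromy}

\begin{definition}
The \emph{momentum} of a solution of \eqref{eq:EL} is
\[
M_z=(2z^2-\nu-u)\,e_1-2\kappa'e_2+2\kappa(z-\tau)\,e_3 .
\]
\end{definition}

The system \eqref{eq:EL} is equivalent to the Lax equation $M_z'+\frac12[\omega_z,M_z]=0$. Hence $F_zM_zF_z^{-1}=M_z(0)$, and
\begin{equation}\label{eq:D}
D(z):=\langle M_z,M_z\rangle=(2z^2-\nu)^2+\sigma-8cz .
\end{equation}
Let $L$ be any period of $(\kappa,\tau)$, and let $\mu^2=D(z)\ne0$. Put $N_z=M_z/\mu$. Since $F_z(L)$ has norm one and commutes with $N_z(0)$, there is a unique $\varphi\in\C/4\pi\Z$ such that
\begin{equation}\label{eq:phi}
F_z(L)=\exp\bigl(\tfrac12\varphi N_z(0)\bigr).
\end{equation}

\begin{lemma}\label{lem:variation}
Consider a smooth one-parameter family of solutions of \eqref{eq:EL} with periods $L$. Let a dot denote the derivative along the family, with $z$ fixed. Then:
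\begin{enumerate}
\item $\mu\,\partial_z\varphi=\int_0^L(2z^2-\nu-u)\,ds$;
\item $\mu\dot\varphi$ is a polynomial in $z$ of degree at most three, and at most two if $\dot L=0$;
\item if $\tau\equiv0$ in the family, then $\mu\dot\varphi=z\bigl(\dot\En+(2z^2-\nu)\dot L\bigr)$, where $\En=\int_0^Lu\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Allow $z$ to vary as well, and put $Y=F_z(L)$ and $N=N_z(0)$. Since $\langle\dot N,N\rangle=0$, equation \eqref{eq:phi} gives $\langle\dot YY^{-1},N\rangle=\dot\varphi/2$. Variation of constants in \eqref{eq:frame} gives
\[
2\dot YY^{-1}=\int_0^LF_z\dot\omega_zF_z^{-1}\,ds+\dot L\,Y\omega_z(L)Y^{-1}.
\]
Pairing with $M_z(0)=F_zM_zF_z^{-1}$, we obtain
\[
\mu\dot\varphi=\int_0^L\bigl[(\dot\tau+\dot z)(2z^2-\nu-u)+\dot u\,(z-\tau)\bigr]ds+\dot L\,\langle\omega_z,M_z\rangle(L).
\]
The product $\langle\omega_z,M_z\rangle$ is cubic in $z$, and equals $z(2z^2-\nu+u)$ when $\tau=0$. The three assertions follow.
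\end{proof}

\subsection{The period map and the closing conditions}

Fix $(a,b,d)\in\Par$. By \eqref{eq:param},
\begin{equation}\label{eq:factor}
D(z)=\tfrac14\bigl[(2z-d)^2+(a-b)^2\bigr]\bigl[(2z+d)^2+(a+b)^2\bigr].
\end{equation}
Thus $D$ has four simple roots $z_1,\dots,z_4$, and none of them is real or purely imaginary. On the star-shaped domain
\[
\mathcal U=\{|\operatorname{Re}z|<d/2\}\cup\{|\operatorname{Im}z|<(a-b)/2\},
\]
let $\mu$ be the square root of $D$ which is positive on $\R$. Put
\[
S(z)=L(2z^2-\nu-v),\qquad T=\int_0^L\tau\,ds .
\]
For real $x$, the number $S(x)$ is the integral of a component of a vector of length $\mu(x)$. Hence $|S|\le L\mu$ on $\R$. Since $S$ is even and $D(-x)-D(x)=16cx$, it follows that
\begin{equation}\label{eq:bound}
\Bigl|\frac{S(x)}{\mu(x)}-\frac{S(x)}{\mu(-x)}\Bigr|\le\min\Bigl\{2L,\ \frac{16Lcx}{D(-x)}\Bigr\},\qquad x\ge0 .
\end{equation}
We may therefore define a holomorphic function on $\mathcal U$, real on $\R$, by
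\begin{equation}\label{eq:Psi}
\Psi(z)=T-\frac12\int_0^\infty\Bigl(\frac{S(x)}{\mu(x)}-\frac{S(x)}{\mu(-x)}\Bigr)dx+\int_0^z\frac{S(x)}{\mu(x)}\,dx .
\end{equation}
It is the primitive of $S/\mu$ for which $\Psi(x)+\Psi(-x)\to2T$ as $x\to\infty$.

\begin{lemma}\label{lem:Psi}
There is a sign $\epsilon$, independent of $z\in\mathcal U$, such that $F_z(L)=\epsilon\exp\bigl(\frac12\Psi(z)N_z(0)\bigr)$.
\end{lemma}

\begin{proof}
Choose a holomorphic branch of $\varphi$ on $\mathcal U$. It is real on $\R$, and $\varphi-\Psi$ is constant by Lemma~\ref{lem:variation}(i). For real $x$, put $\vartheta(s)=xs+\int_0^s\tau$ and $Y=F_x\exp(-\vartheta e_1/2)$. Then $Y'=\frac12\kappa Y\exp(\vartheta e_1)e_3$, and an integration by parts gives $Y(L)=1+O(1/|x|)$. Moreover, $N_x(0)\to e_1$ as $x\to\pm\infty$. Hence $\varphi(x)-Lx-T$ tends to a multiple of $4\pi$ at each end of $\R$. Comparing the limits of $\varphi(x)+\varphi(-x)$ and $\Psi(x)+\Psi(-x)$, we conclude that $\varphi-\Psi\in2\pi\Z$.
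\end{proof}

By \eqref{eq:Psi}, the function $\Psi$ depends continuously on $(a,b,d)$. By Lemma~\ref{lem:Psi}, the dependence is real analytic.

\begin{definition}
The \emph{period map} is $(L,\Theta,Z):\Par\to\R^3$, where the real functions $\Theta$ and $Z$ are defined by $\Psi(\pm w)=\Theta\pm wZ$.
\end{definition}

\begin{proposition}\label{prop:closing}
In $S^3$, the monodromy rotates two orthogonal planes through the angles $\Theta$ and $Z$. The elastica is closed if and only if $\Theta,Z\in2\pi\Q$. In $H^3$, the monodromy is a screw motion with angle $\Theta$ and translation length $Z$. The elastica is closed if and only if $Z=0$ and $\Theta\in2\pi\Q$.
\end{proposition}

\begin{proof}
Define operators on $\mathcal Q$ by
\begin{equation}\label{eq:killing}
\mathbf K_1X=\tfrac w2\bigl(N_w(0)X+XN_{-w}(0)\bigr),\qquad
\mathbf K_2X=\tfrac12\bigl(N_w(0)X-XN_{-w}(0)\bigr).
\end{equation}
They are skew and preserve $V$; for $w=i$, this holds because $N_{-i}$ is the complex conjugate of $N_i$. Left multiplication by $N_w(0)$ and right multiplication by $N_{-w}(0)$ commute, and have each of the joint eigenvalues $(\pm i,\pm i)$ once. So $V$ is the orthogonal sum of two planes. On the first, $\mathbf K_2=0$ and $\mathbf K_1$ has eigenvalues $\pm iw$. On the second, $\mathbf K_1=0$ and $\mathbf K_2$ has eigenvalues $\pm i$. The sign $\epsilon$ of Lemma~\ref{lem:Psi} cancels in the monodromy, and $\mathbf A(L)=\exp(Z\mathbf K_1+\Theta\mathbf K_2)$.
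\end{proof}

\subsection{The differential of the period map}

Let a dot denote the derivative along a tangent vector to $\Par$. By Lemma~\ref{lem:variation}(ii), the function $Q=\mu\dot\Psi$ is a polynomial in $z$. Note that $S(z_j)\neq0$, because $z_j^2$ is not real.

\begin{lemma}\label{lem:whitham}
The tangent vector is zero if $Q=0$. Moreover, for every polynomial $f$ with $\deg(f\dot D)\le2$,
\[
\sum_{j=1}^4f(z_j)\frac{Q(z_j)}{S(z_j)}=0 .
\]
\end{lemma}

\begin{proof}
Equality of the mixed derivatives of $\Psi$ gives the polynomial identity
\[
2D\,(\partial_zQ-\dot S)=Q\,\partial_zD-S\dot D .
\]
Hence $Q(z_j)/S(z_j)=\dot D(z_j)/\partial_zD(z_j)$. The sum in the statement is therefore the sum of the residues of $f\dot D/D$, which is zero. By \eqref{eq:D}, $\deg\dot D\le2$. If $Q=0$, then $\dot D$ has four roots, so $\dot D=0$. Thus $\dot\nu=\dot\sigma=\dot c=0$, and the three simple roots of $P$ are stationary.
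\end{proof}

\begin{proposition}\label{prop:jacobian}
The differential of the period map is invertible wherever $\lambda\ge-\nu$ or $\lambda\ge\lambda_0$. In particular, it is invertible everywhere if $G=1$.
\end{proposition}

\begin{proof}
Suppose that $\dot L=\dot\Theta=\dot Z=0$. Then $Q$ has degree at most two and vanishes at $\pm w$. It is therefore a constant multiple of $2z^2-2G=2z^2-\nu-\lambda$. Put $v_j=2z_j^2-\nu$. By Lemma~\ref{lem:whitham} with $f=1$, it suffices to show that
\[
\sum_{j=1}^4\frac{v_j-\lambda}{v_j-v}=4+(\lambda-v)\frac{R'(v)}{R(v)}\ne0,\qquad\text{where } R(x)=\prod_{j=1}^4(x-v_j).
\]
From $R(2z^2-\nu)=D(z)D(-z)$ we get $R(x)=(x^2+\sigma)^2-32c^2(x+\nu)$. The sum thus equals $4J(\lambda)/R(v)$, where
\begin{align*}
J(x)&=(v^2+\sigma)(xv+\sigma)-8c^2(x+3v+4\nu)\\
&=(v^2-g^2+2h\delta)(xv-g^2+2h\delta)-2g^2\delta\,(x+3v-4h+2\delta).
\end{align*}

We now use $g<v<h$. The function $J$ is affine, with slope $v(v^2-g^2)+2\delta(hv-g^2)>0$. It remains to check that $J(-\nu)$ and $J(\lambda_0)$ are positive. In both cases the factor $v^2-g^2+2h\delta$ exceeds $2h\delta$.

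For $x=-\nu=h-\delta/2$, we have
\[
xv-g^2+2h\delta=hv-g^2+\delta(2h-v/2)>\tfrac32h\delta,\qquad x+3v-4h+2\delta<\tfrac32\delta .
\]
Hence $J(-\nu)>3(h^2-g^2)\delta^2>0$.

For $x=\lambda_0$, the relations $(\lambda_0+\delta)(v+\delta)=g^2+2h\delta+\delta^2$ and $\lambda_0<v$ give
\[
xv-g^2+2h\delta=\delta(4h-\lambda_0-v)>2h\delta,\qquad x+3v-4h+2\delta<2\delta .
\]
Hence $J(\lambda_0)>4(h^2-g^2)\delta^2>0$. Finally, if $G=1$, then $\lambda=2-\nu>-\nu$.
\end{proof}

\subsection{Boundary values}

\begin{lemma}\label{lem:boundary}
Suppose that a sequence in $\Par$ converges to a point $(a,b,d)\in\partial\Par$ with $(b,d)\ne(0,0)$. Then $\Psi$ converges locally uniformly on $\R$, and the limit has the following properties.
\begin{enumerate}
\item If $d=0$, then $\Psi$ is odd.
\item If $b=0$, then $\Psi-\pi$ is odd.
\item If $a=b$, put $\kappa=a$ and $\tau=d/2$. Then $L=2\pi(\kappa^2+4\tau^2)^{-1/2}$ and
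\[
\Psi(x)=\operatorname{sgn}(x-\tau)\Bigl(L\sqrt{(x+\tau)^2+\kappa^2}-2\pi\Bigr).
\]
\end{enumerate}
If instead $L$ is fixed and $m\to1$, then $\Psi(0)$ stays bounded and $S/\mu\to L$ locally uniformly on $\C$. Both statements are uniform in $\chi$.
\end{lemma}

\begin{proof}
Using \eqref{eq:subst} and the substitution $\tan\phi=(b/a)\tan t$, we find
\[
T=\int_0^\pi\sqrt{\frac{\delta}{u+\delta}}\;d\phi,\qquad \frac1u=\frac{\cos^2\phi}{a^2}+\frac{\sin^2\phi}{b^2}.
\]
In particular, $0<T<\pi$ and $b^2\le u\le\min\{a^2,b^2/\sin^2\phi\}$. Thus $T$ tends to $0$, $\pi$ and $L\tau$ in cases (i), (ii) and (iii), respectively. By \eqref{eq:bound} and the inequality $|S|\le L\mu$, dominated convergence applies to \eqref{eq:Psi}. The limit is given by the same formula.

In cases (i) and (ii), $c=0$ and $\mu$ is even, so $\Psi-T$ is odd. In case (iii),
\[
S(x)=2L(x^2-\tau^2),\qquad \mu(x)=2|x-\tau|\sqrt{(x+\tau)^2+\kappa^2}.
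\]
The stated function is a continuous primitive of $S/\mu$, and it satisfies $\Psi(x)+\Psi(-x)\to2L\tau$. This proves (iii).

Let $m\to1$ with $L$ fixed. Then $A=4K/L\to\infty$ and $B=A\sqrt{m'}\to0$. Hence $a\to\infty$, $b,d\to0$, $v=o(a^2)$ and $-\nu\sim a^2/2$. By \eqref{eq:factor}, $\mu\sim a^2/2$ on compact sets, so $S/\mu\to L$. Also, $D(-x)$ is bounded below on $\R$ by a fixed positive multiple of $(x^2+a^2)^2$. By \eqref{eq:bound}, $\Psi(0)-T=O(c/a^2)\to0$.
\end{proof}

\section{Closed elasticae with nonconstant curvature}

\subsection{The global geometry of the period map and the classification in $S^3$}

We shall use the following elementary criterion twice.

\begin{lemma}\label{lem:cover}
Let $\Gamma\subset\R^2$ be a closed set whose complement has exactly one bounded component $\Omega$. Assume that $\Omega$ is simply connected and that $\Gamma$ lies in the closure of the union of the other components. Let $f$ be a bounded local diffeomorphism from a connected surface to $\R^2$. Suppose that, whenever $x_k$ leaves every compact set, all limit points of $f(x_k)$ lie in $\Gamma$. Then $f$ is a diffeomorphism onto $\Omega$.
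\end{lemma}

\begin{proof}
The map $f$ is proper over $\R^2\setminus\Gamma$, so it covers every component which meets its image. Being bounded, it misses the unbounded components. Being open, it also misses $\Gamma$. Hence it is a connected covering of $\Omega$.
\end{proof}

Let $G=1$, and put
\[
H_L(x,y)=x^2+y^2+3x^2y^2/L^2-L^2-4\pi^2 .
\]
This function is symmetric in $x$ and $y$, increasing in $|x|$ and $|y|$, and decreasing in $L$. If $xy\neq0$, it vanishes for exactly one $L>0$, which we denote by $\Lambda(x,y)$. For $0<\Theta<\pi$ and $Z>-\Theta$, set
\[
L_+(\Theta,Z)=\Lambda(\Theta,2\pi+Z),\qquad
L_-(\Theta,Z)=\begin{cases}Z,&Z\ge0,\\ \Lambda(2\pi-\Theta,Z),&Z<0.\end{cases}
\]
Then $L_-<L_+$. Indeed, $H_Z(\Theta,2\pi+Z)>0$ if $Z>0$, while $L_-<\Lambda(\Theta,2\pi-\Theta)<L_+$ if $Z<0$.

\begin{theorem}\label{thm:periodS}
For $G=1$, the period map is a real-analytic diffeomorphism of $\Par$ onto
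\[
\mathcal D_+=\{(L,\Theta,Z):\ 0<\Theta<\pi,\ \ Z>-\Theta,\ \ L_-(\Theta,Z)<L<L_+(\Theta,Z)\}.
\]
\end{theorem}

\begin{proof}
Fix $L>0$. We first describe the corresponding slice of $\mathcal D_+$. For $x\in[0,2\pi]$, let $y_L(x)$ be the positive solution $y$ of $H_L(x,y)=0$. Then $y_L(x)<L+2\pi$. For $\Theta\in[0,\pi]$, put
\[
Z_1=y_L(\Theta)-2\pi,\qquad Z_2=-y_L(2\pi-\Theta),\qquad Z_L(\Theta)=\max\{Z_1,Z_2\}<L .
\]
The numbers $Z_1+\Theta$ and $Z_2+\Theta$ have the signs of $-H_L(\Theta,2\pi-\Theta)$ and $H_L(\Theta,2\pi-\Theta)$, respectively. Hence $Z_L(\Theta)\ge-\Theta$, and $Z_j=Z_L(\Theta)$ whenever $Z_j\ge-\Theta$. By the monotonicity of $H_L$, the slice of $\mathcal D_+$ is
\[
\Omega_L=\{(\Theta,Z):\ 0<\Theta<\pi,\ \ Z_L(\Theta)<Z<L\}.
\]

By Proposition~\ref{prop:jacobian}, the map $(\Theta,Z):\Par_L\to\R^2$ is a local diffeomorphism. By Lemma~\ref{lem:boundary}, it is bounded. The same lemma shows that its limit values on the sides $\chi=0$, $\chi=\pi/2$ and $m=1$ lie in the union of the lines $\Theta=0$, $\Theta=\pi$ and $Z=L$.

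On the side $m=0$, we use Lemma~\ref{lem:boundary}(iii). Put
\[
\rho_\pm=L\sqrt{(\tau\pm1)^2+\kappa^2},\qquad x=\frac{\rho_+-\rho_-}2,\qquad y=\frac{\rho_++\rho_-}2 .
\]
Since $L^2(\kappa^2+4\tau^2)=4\pi^2$, the number $\rho_+-2\pi$ has the sign of $1-\tau$. So $\Psi(1)=|\rho_+-2\pi|$ and $\Psi(-1)=2\pi-\rho_-$. Therefore
\begin{equation}\label{eq:helixedge}
(\Theta,Z)=\begin{cases}(x,\,y-2\pi),&\tau\le1,\\ (2\pi-y,\,-x),&\tau\ge1,\end{cases}
\qquad
\begin{aligned}xy&=L^2\tau,\\ x^2+y^2&=L^2(1+\tau^2+\kappa^2).\end{aligned}
\end{equation}
In particular, $H_L(x,y)=0$. The triangle inequality gives $0\le x\le L\tau\le\pi$ and $y\ge L\sqrt{\tau^2+\kappa^2}\ge\pi$. If $\tau\ge1$, we also have $y\le\rho_+\le2\pi$. Thus $\Theta\in[0,\pi]$, and $Z$ equals $Z_1$ or $Z_2$. Since $\Theta+Z=\Psi(1)\ge0$, it follows that $Z=Z_L(\Theta)$.

Let $\Gamma$ be the union of the three lines and the graph of $Z_L$. Lemma~\ref{lem:cover} shows that $(\Theta,Z)$ maps $\Par_L$ diffeomorphically onto $\Omega_L$. As $L$ is arbitrary, the period map is a bijection onto $\mathcal D_+$. Its inverse is real analytic by Proposition~\ref{prop:jacobian}.
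\end{proof}

\begin{theorem}\label{thm:S3}
Let $\ell>0$. The equivalence classes of closed nonplanar elasticae in $S^3$ with length $\ell$ and nonconstant curvature correspond bijectively to the triples $(n,p,q)\in\Z^3$ such that
\[
\gcd(n,p,q)=1,\qquad 0<2p<n,\qquad p+q>0,\qquad \ell_-<\ell<\ell_n(p,n+q).
\]
Here $\ell_-=2\pi q$ if $q\ge0$, and $\ell_-=\ell_n(n-p,q)$ if $q<0$. Each triple satisfying the first three conditions gives a nonempty real-analytic family parametrized by $\ell$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:closing}, an elastica is closed exactly when $(\Theta,Z)=2\pi(p/n,q/n)$ for some integers with $n>0$ and $\gcd(n,p,q)=1$. These integers are unique. The monodromy then has order $n$, so $\ell=nL$. Now apply Theorem~\ref{thm:periodS} and the identity $n\Lambda(2\pi j/n,2\pi k/n)=\ell_n(j,k)$.
\end{proof}

\subsection{Free elasticae in $S^3$}

We next determine which of these families contain a free elastica, and show that none contains two. For the existence of closed free elasticae, and for the region $\mathcal D_0$ below in other coordinates, credit belongs to Arroyo, Garay and Menc\'ia; see~\cite{AGM,Ga}.

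\begin{proposition}\label{prop:free}
For $G=1$, the map $(\Theta,Z)$ is a diffeomorphism of the surface $\{\lambda=0\}\subset\Par$ onto
\[
\mathcal D_0=\{(\Theta,Z):\ \Theta<\pi,\ \ Z<0,\ \ (2\pi-\Theta)^2+Z^2<2\pi^2\}.
\]
Hence the family $(n,p,q)$ contains exactly one free elastica if $q<0$ and $2(n-p)^2+2q^2<n^2$, and none otherwise.
\end{proposition}

\begin{proof}
On this surface $\nu=2$ and $\delta=2h+4$, so it is parametrized by $a>b>0$. Consider a tangent vector to it with $\dot\Theta=\dot Z=0$. Then $Q=(z^2-1)l(z)$ with $\deg l\le1$, and $\deg\dot D\le1$. Let $x=\pm\sqrt{1+v/2}$ be a root of $S$. By \eqref{eq:D}, $\sum z_j=0$ and $\sum(z_j^2-1)=0$. Lemma~\ref{lem:whitham} with $f=z+x$ therefore gives
\[
0=l(x)\sum_j\frac{z_j^2-1}{z_j-x}
=l(x)\Bigl(4x-\frac v2\,\frac{\partial_zD(x)}{D(x)}\Bigr)
=4\,l(x)\,\frac{\sigma x-c(3v+8)}{D(x)} .
\]
Since $g<h$, we have $\sigma>h(3h+8)$ and $c^2<h^2(h+2)/2$. The function $(3t+8)^2/(t+2)$ increases for $t\ge0$, and $v<h$. Hence
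\[
\sigma^2x^2>\tfrac12h^2(3h+8)^2(v+2)>\tfrac12h^2(h+2)(3v+8)^2>c^2(3v+8)^2 .
\]
So $l$ vanishes at both roots of $S$, and $Q=0$. Thus $(\Theta,Z)$ is a local diffeomorphism.

Consider a sequence leaving every compact subset of the surface. After passing to a subsequence, there are three cases. If $a$ converges and $b\to0$, then $\Theta\to\pi$. If $a$ and $b$ have the same finite limit, then $\tau^2=1+\kappa^2/2$ in the limit. By \eqref{eq:helixedge}, the limit value lies on the arc
\[
(2\pi-\Theta)^2+Z^2=2\pi^2,\qquad \Theta\le\pi,\quad Z\le0 .
\]
If $a\to\infty$, then $L\to0$, and $|S|\le L\mu$ gives $Z\to0$ and $\Theta-\Psi(0)\to0$. In this case $\Psi(0)$ stays bounded. Indeed, it is invariant under rescaling of $(a,b,d)$, and Lemma~\ref{lem:boundary} applies to $(1,b/a,d/a)$ because $d/a$ is bounded and at least one.

The map is therefore bounded. Apply Lemma~\ref{lem:cover}, with $\Gamma$ the union of the arc and the lines $\Theta=\pi$ and $Z=0$.
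\end{proof}

\subsection{Restrictions imposed by closedness in $H^3$}

For the rest of this section, $G=-1$, so that $\lambda=h-2-\delta/2$. For $y>0$, the number $D(iy)$ has negative imaginary part. Hence $\mu(iy)$ lies in the open fourth quadrant. Write
\[
\mu(i)=2\sqrt\eta-2i\sqrt\xi,\qquad \xi,\eta>0 .
\]
Then $4(\eta-\xi)=\lambda^2+\sigma$ and $\xi\eta=c^2$. Equivalently,
\begin{equation}\label{eq:xieta}
P(x)+x(x-\lambda)^2=4(x+\eta)(x-\xi).
\end{equation}

Choose cylindrical coordinates about the axis of the monodromy in which the metric is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,d\zeta^2$, with $\mathbf K_1=\partial_\zeta$ and $\mathbf K_2=\partial_\theta$. By \eqref{eq:killing} and the conservation of momentum, the Frenet components of $\partial_\zeta+i\partial_\theta$ at $\gamma(s)$ are those of $M_i(s)/\mu(i)$.

The imaginary part of $M_i$ is $2\kappa e_3$, which gives $u=\eta\sinh^2r+\xi\cosh^2r$. The first component of $M_i$ is $\lambda-u$. It follows that
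\begin{equation}\label{eq:cyl}
\sinh^2r=\frac{u-\xi}{\xi+\eta},\qquad
\zeta'=\frac{\sqrt\eta\,(\lambda-u)}{2(u+\eta)},\qquad
\theta'=\frac{\sqrt\xi\,(\lambda-u)}{2(u-\xi)},
\end{equation}
where the last formula holds off the axis. Since $Z=\int_0^L\zeta'ds$, the set $\Sigma=\{Z=0\}\subset\Par$ is defined by
\begin{equation}\label{eq:Zzero}
(\lambda+\eta)\,\overline{(u+\eta)^{-1}}=1 .
\end{equation}

\begin{proposition}\label{prop:restrict}
On $\Sigma$ we have $\xi<b^2<\lambda<a^2$ and $\lambda>\lambda_0$. In particular, the differential of the period map is invertible along $\Sigma$.
\end{proposition}

\begin{proof}
Since $\zeta'$ has mean zero, $b^2<\lambda<a^2$. By \eqref{eq:cyl}, $\xi\le b^2$. Equality is impossible, because \eqref{eq:xieta} would then give $\lambda=b^2$. Evaluating \eqref{eq:xieta} at $-\eta$, we find
\begin{equation}\label{eq:eta}
(a^2+\eta)(b^2+\eta)(\eta-\delta)=\eta(\lambda+\eta)^2 .
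\end{equation}
Hence $\eta>\delta$, and $f(u)=(u+\eta)/(u+\delta)$ is strictly decreasing. Therefore
\[
\int_0^L\frac{\lambda-u}{u+\delta}\,ds=\int_0^L\frac{\lambda-u}{u+\eta}\bigl(f(u)-f(\lambda)\bigr)ds>0 .
\]
By Lemma~\ref{lem:means}(ii), this means that $\lambda>\lambda_0$. Now apply Proposition~\ref{prop:jacobian}.
\end{proof}

\subsection{The classification in $H^3$}

For $0<m<1$, put $W=(2-m)E-2m'K$ and
\[
L_0(m)=2K\sqrt{\frac WE},\qquad
\Theta_0(m)=2\int_0^{\arccos(\sqrt{m'}K/E)}\frac{E-\sqrt{m'}K\cos t}{\bigl(2-m-2\sqrt{m'}\cos t\bigr)^{1/2}}\,dt .
\]
Here $\sqrt{m'}K<E$, by the inequality $g<v$ with $d=0$. We recall that
\[
\frac{dK}{dm}=\frac{E-m'K}{2mm'},\qquad \frac{dE}{dm}=\frac{E-K}{2m},\qquad\text{so that}\qquad \frac{dW}{dm}=\frac32(K-E).
\]
Thus $W$ vanishes at $0$ and is increasing and strictly convex. It follows that $L_0$ is a real-analytic diffeomorphism of $(0,1)$ onto $(0,\infty)$.

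On the side $d=0$ we have $a=4K/L$, $\lambda=h-2$ and $h-g^2/v=a^2W/(2E)$. On that side, therefore,
\begin{equation}\label{eq:bif}
\lambda=g^2/v\quad\Longleftrightarrow\quad L=L_0(m).
\end{equation}

\begin{lemma}\label{lem:threshold}
The function $\Theta$ tends to $\Theta_0(m)$ at the boundary point $(L,m,\chi)=(L_0(m),m,0)$ of $\Par$. Moreover, $\Theta_0$ is an increasing real-analytic diffeomorphism of $(0,1)$ onto $(0,\pi)$.
\end{lemma}

\begin{proof}
Put $y_\pm=(a\pm b)/2$, so that $2y_\pm^2=h\pm g$. At the boundary point, $0<h-2<g$ by \eqref{eq:bif}. Hence $0<y_-<1<y_+$. In $\Par$ we have
\begin{equation}\label{eq:Psii}
\Theta+iZ=\Psi(0)+i\int_0^1\frac{S(iy)}{\mu(iy)}\,dy .
\end{equation}
By Lemma~\ref{lem:boundary}(i), $\Psi(0)\to0$. By \eqref{eq:factor}, $|\mu(iy)|^2\ge4|y^2-y_-^2|\,|y^2-y_+^2|$. The integrands are therefore bounded in $L^{3/2}(0,1)$, and we may pass to the limit under the integral sign.

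In the limit, $\mu(iy)$ is real for $y<y_-$, and equals $-i\sqrt{g^2-(2y^2-h)^2}$ for $y_-<y\le1$. Thus
\[
\Theta\longrightarrow\int_{y_-}^1\frac{L\,(2y^2-h+v)}{\sqrt{g^2-(2y^2-h)^2}}\,dy .
\]
The substitution $2y^2=h-g\cos t$, together with $g=a^2\sqrt{m'}$ and $v=a^2E/K$, turns this integral into $\Theta_0(m)$.

The identity of Lemma~\ref{lem:Psi} at $z=i$ also passes to the limit. We may thus apply Lemma~\ref{lem:variation}(iii) to the family of limiting planar solutions, with $m$ as parameter. Since $\mu(i)=-i\sqrt{g^2-\lambda^2}$, we obtain
\[
\dot\Theta_0=-\frac{\dot\En+\lambda\dot L}{\sqrt{g^2-\lambda^2}},\qquad L=L_0(m),\quad \En=Lv .
\]
Now $\En L=16KE$ has derivative $8(E^2-m'K^2)/(mm')$, and $(v-\lambda)L^2=16K(E^2-m'K^2)/E$. Consequently,
\begin{align*}
L(\dot\En+\lambda\dot L)&=\frac{d}{dm}(\En L)-(v-\lambda)L\dot L
=(v-\lambda)L^2\Bigl(\frac E{2mm'K}-\frac{\dot L}L\Bigr)\\
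&=\frac{(v-\lambda)L^2}2\Bigl(\frac1m-\frac{\dot W}W+\frac{\dot E}E\Bigr).
\end{align*}
This is negative, because $W<m\dot W$ and $\dot E<0$. Hence $\dot\Theta_0>0$.

The denominator in the definition of $\Theta_0$ is $|1-\sqrt{m'}e^{it}|$, so the integrand lies between $0$ and $K$. As $m\to0$, the upper limit tends to $0$, and $\Theta_0\to0$. As $m\to1$, the upper limit tends to $\pi/2$ and the integrand tends uniformly to $1$. Thus $\Theta_0\to\pi$.
\end{proof}

\begin{definition}
The \emph{threshold function} is the increasing diffeomorphism $L_*=L_0\circ\Theta_0^{-1}:(0,\pi)\to(0,\infty)$.
\end{definition}

\begin{theorem}\label{thm:periodH}
The set $\Sigma$ is a real-analytic surface, and $(L,\Theta)$ is a real-analytic diffeomorphism of $\Sigma$ onto
\[
\mathcal D_-=\{(L,\Theta):\ 0<\Theta<\pi,\ \ 0<L<L_*(\Theta)\}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:restrict}, $\Sigma$ is a surface on which $(L,\Theta)$ is a local diffeomorphism. Fix $L>0$. Then $\Sigma_L=\Sigma\cap\Par_L$ is a properly embedded one-dimensional submanifold of the rectangle $\Par_L$, and $\Theta$ has no critical point on it. Each component is therefore an open arc whose ends approach the boundary. We examine the four sides in turn.

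\emph{The side $m=1$.} Here $Z\to L$, by Lemma~\ref{lem:boundary} and \eqref{eq:Psii}. So $\Sigma_L$ stays away from this side.

\emph{The side $m=0$.} On $\Sigma_L$ we have $b^2<\lambda<h-2$. Hence $16mK^2/L^2=a^2-b^2>4$, and $\Sigma_L$ stays away from this side too.

\emph{The side $\chi=0$, with $0<m<1$.} The function $\eta=(|D(i)|+\operatorname{Re}D(i))/8$ is continuous up to this side. At a limit point of $\Sigma_L$, equations \eqref{eq:Zzero} and \eqref{eq:eta} therefore hold with $\delta=0$ and $\eta\ge0$. If $\eta>0$, they contradict Lemma~\ref{lem:means}(i). So $\eta=0$, and Lemma~\ref{lem:means}(ii) gives $\lambda=g^2/v$. By \eqref{eq:bif}, the only possible limit point is $\mathsf p_0=(m_0,0)$, where $L_0(m_0)=L$. By Lemma~\ref{lem:threshold}, $\Theta\to\Theta_0(m_0)$ at $\mathsf p_0$.

\emph{The side $\chi=\pi/2$, with $0<m<1$.} Here $b=0$, $d>0$, and $D(iy)=(2y^2+\nu)^2+a^2\delta>0$. By \eqref{eq:Psii}, $Z$ extends real analytically across this side. By the same formula and Lemma~\ref{lem:boundary}(ii), $\Theta\to\pi$ there.

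The points of this side correspond to the planar solutions $\kappa=a\operatorname{cn}(As/2\mid m)$, which have period $2L$. For this period, Lemma~\ref{lem:variation}(i) gives $\varphi(i)-\varphi(0)=2iZ$. Part (iii) of that lemma then gives
\[
\mu(i)\,\partial_mZ=\partial_m(Lv)=\frac{16}L\,\frac d{dm}\bigl(K(E-m'K)\bigr)>0,
\]
since $E-m'K$ vanishes at $0$ and has derivative $K/2$. For small $m$ we have $\nu>0$, so $S(iy)<0$ and $Z<0$. As $m\to1$, we have $Z\to L$. Hence $Z$ has exactly one zero $\mathsf p_1$ on this side. By the implicit function theorem, the part of $\Sigma_L$ near $\mathsf p_1$ is a single arc ending at $\mathsf p_1$.

The limit set of an end of a component is connected. So each end converges to $\mathsf p_0$ or to $\mathsf p_1$. Since $\Theta$ is strictly monotone on a component, its two ends have different limits. Thus every component has an end at $\mathsf p_1$, and $\Sigma_L$ has exactly one component. It follows that $\Theta$ maps $\Sigma_L$ bijectively onto $(\Theta_0(m_0),\pi)$, which is the slice of $\mathcal D_-$ at $L$.
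\end{proof}

\begin{theorem}\label{thm:H3}
Let $\ell>0$. The equivalence classes of closed nonplanar elasticae of length $\ell$ in $H^3$ correspond bijectively to the pairs of coprime integers $(p,n)$ such that
\[
0<2p<n,\qquad \ell<nL_*(2\pi p/n).
\]
All these elasticae have $\lambda>0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:helices}, the curvature is not constant. By Proposition~\ref{prop:closing}, the closed elasticae are the points of $\Sigma$ with $\Theta=2\pi p/n$, where $p/n$ is in lowest terms. Their length is $nL$. The assertions follow from Theorem~\ref{thm:periodH} and Proposition~\ref{prop:restrict}.
\end{proof}

\section{Geometry of closed elasticae}

\subsection{Knot types in $H^3$}

The following argument adapts the one given for $\R^3$ in~\cite{LS2}.

\begin{proposition}\label{prop:knots}
The elastica of Theorem~\ref{thm:H3} associated with $(p,n)$ is a simple closed curve on an embedded torus of revolution. It winds $p$ times around the axis and $n$ times in the meridian direction.
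\end{proposition}

\begin{proof}
Since $\xi<b^2$, the curve avoids the axis. Normalize $\zeta(0)=0$. By \eqref{eq:cyl}, the function $r$ is even and strictly decreasing on $[0,L/2]$. The function $\zeta$ is odd and $L$-periodic, so it vanishes at $0$ and $L/2$. Its derivative vanishes exactly once on $[0,L/2]$, at an interior point. Hence $\zeta\neq0$ on $(0,L/2)$.

It follows that $s\mapsto(r,\zeta)$ embeds $\R/L\Z$ in the half-plane $r>0$. Rotating its image about the axis gives an embedded torus containing $\gamma$. If $\gamma(s_1)=\gamma(s_2)$, then $s_2-s_1=jL$ with $j\Theta\in2\pi\Z$, so $n$ divides $j$. Thus $\gamma$ is simple and winds $n$ times in the meridian direction.

The number $\Delta=\int_0^L\theta'ds$ is congruent to $\Theta$ modulo $2\pi$. It remains to show that $0<\Delta<\pi$. The function $(u+\eta)/(u-\xi)$ is decreasing, so the argument of Proposition~\ref{prop:restrict} gives $\Delta>0$. By \eqref{eq:xieta},
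\[
\xi(\lambda-\xi)^2=(a^2-\xi)(b^2-\xi)(\xi+\delta).
\]
Using \eqref{eq:subst} and $u>\xi$, we obtain
\[
\Delta<\int_0^L\frac{\sqrt\xi\,(\lambda-\xi)}{2(u-\xi)}\,ds
<\int_0^\pi\frac{\sqrt{(a^2-\xi)(b^2-\xi)}}{u-\xi}\,dt=\pi .
\]
Hence $\Delta=\Theta=2\pi p/n$.
\end{proof}

In particular, $H^3$ and $\R^3$ carry closed elasticae of the same knot types, and neither carries a trefoil. Each knot type which occurs in $\R^3$ does so at every length. In $H^3$, a nontrivial one occurs only below its threshold. We do not address embeddedness or knot types in $S^3$.

\subsection{Examples in $S^3$}

We write the length as $\ell=2\pi x$ and apply Theorem~\ref{thm:S3}.

\medskip\noindent\textbf{Example 1.} The families which contain arbitrarily short curves are those with $q=0$. Like the Euclidean elasticae of~\cite{LS2}, they are indexed by the coprime pairs with $0<2p<n$. The family $(n,p,0)$ exists precisely for $2x^2<p^2+p\sqrt{p^2+12n^2}$.

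\medskip\noindent\textbf{Example 2.} The family $(3,1,1)$ exists precisely for $1<x<2\sqrt3$. The curvature of each member runs through three periods.

\medskip\noindent\textbf{Example 3.} The family $(5,2,-1)$ exists precisely for $\sqrt{333}-15<2x^2<\sqrt{793}-5$. By Proposition~\ref{prop:free}, it contains exactly one free elastica. No other family with $n\le5$ contains one.

\end{document}
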